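# Adjoint conductors and the conjecture of Gross and Reeder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a non-Archimedean local field. Gross and Reeder attach to each discrete Langlands parameter $\varphi$ of $G$ a rational function $\Gamma_\varphi(x)$, interpolating the adjoint gamma factor, and conjecture that it is regular at $x=0$. This amounts to a lower bound for the adjoint Swan exponent. For tamely ramified $G$, it follows from a theorem of Bushnell and Henniart. We prove it for every $G$ and describe the cases of equality. The main step shows that, for a wildly ramified simple group, all parameters of small conductor come from a split group. We also show that $\Gamma_\varphi$ admits a denominator depending only on $G$.

**Contents**

1. Introduction
2. Lie-theoretic preliminaries
3. Tamely ramified groups
4. Descent for wildly ramified groups
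5. An estimate of the poles
6. Proof of the main theorems

## 1. Introduction

**1.1.** Throughout, $F$ is a non-Archimedean local field whose residue field has $q$ elements and characteristic $p$. Its Weil, inertia and wild inertia groups are $\mathcal W_F\supset\mathcal I_F\supset\mathcal P_F$.

Let $G$ be a connected reductive group over $F$, and let $\mathfrak g$ be the Lie algebra of the derived group of its complex dual group. A pinning of $\mathfrak g$ gives a decomposition $\operatorname{Aut}\mathfrak g=\operatorname{Int}\mathfrak g\rtimes\Pi$, and the $F$-structure of $G$ gives a homomorphism $\rho_0:\mathcal W_F\to\Pi$. Call $G$ *tamely ramified* if $\rho_0(\mathcal P_F)=1$, and *wildly ramified* otherwise.

By a *parameter* we mean a homomorphism
$$\varphi:\mathcal W_F\times \mathrm{SL}_2(\mathbb C)\longrightarrow \operatorname{Aut}\mathfrak g$$
that is algebraic on $\mathrm{SL}_2(\mathbb C)$, is trivial on an open subgroup of $\mathcal I_F$, takes $\mathcal W_F$ to semisimple elements, and has projection $\rho_0$ to $\Pi$. Each Langlands parameter of $G$ yields one through the adjoint action. Parameters are *equivalent* if they are conjugate under $\operatorname{Int}\mathfrak g$. A parameter is *discrete* if it fixes no nonzero vector of $\mathfrak g$.

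Let $\operatorname{sw}(\varphi)$ be the Swan exponent of the representation of $\mathcal W_F$ on $\mathfrak g$. The algebra $\mathfrak h_\varphi=\mathfrak g^{\varphi(\mathcal I_F)}$ is reductive and contains the nilpotent element $N_\varphi=d\varphi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Write $z(\varphi)$ for the dimension of the centralizer of $N_\varphi$ in $\mathfrak h_\varphi$.

The *principal parameter* $\varphi_0$ is the product of $\rho_0$ and the principal $\mathrm{SL}_2$ defined by the pinning. Let $r$ be the rank of $\mathfrak h_{\varphi_0}$, so that $z(\varphi_0)=r$. Define $e(\varphi)$ by
$$2e(\varphi)=\big(\operatorname{sw}(\varphi)+z(\varphi)\big)-\big(\operatorname{sw}(\varphi_0)+r\big).\tag{1.1.1}$$

**Conductor Theorem.** *Every parameter $\varphi$ satisfies*
$$\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)\ \geqslant\ r-\operatorname{rk}\mathfrak h_\varphi,\tag{1.1.2}$$
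*and consequently $e(\varphi)\geqslant0$. If $\mathfrak g$ is simple, then $e(\varphi)=0$ if and only if either*

(a) *$\operatorname{sw}(\varphi)=\operatorname{sw}(\varphi_0)$ and $N_\varphi$ is regular in $\mathfrak h_\varphi$, or*

(b) *$\operatorname{sw}(\varphi)=\operatorname{sw}(\varphi_0)+r$ and $\mathfrak h_\varphi=0$.*

For discrete $\varphi$, Gross and Reeder [4] construct a function $\Gamma_\varphi(x)\in\mathbb Q(x)$ whose value at $q$ is the quotient of the adjoint gamma factors of $\varphi$ and $\varphi_0$. (The centre of the dual group contributes equally to both, so we have discarded it.) According to Hiraga, Ichino and Ikeda [5], this value should govern the formal degrees of the corresponding discrete series. The order of $\Gamma_\varphi$ at $x=0$ is $e(\varphi)$, and the inequality $e(\varphi)\geqslant 0$ is the conjecture of [4]. Parameters of type (b) are called *simple wild*.

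Gross and Reeder verify their conjecture in many cases, in particular when $p$ does not divide the order of the Weyl group. Reeder [10] proposed a lower bound for $\operatorname{sw}(\varphi)$ in terms of the fixed points of tame inertia, and proved it in the essentially tame case. Bushnell and Henniart [1] proved that bound in general: see [11] 2.3. It quickly gives (1.1.2) for tamely ramified $G$, and we claim no novelty for that case. Kamgarpour and Sage [7] prove an analogue for formal connections.

**1.2.** The bound of [1] never exceeds $\dim\mathfrak g$. For wildly ramified groups of a given type, however, $\operatorname{sw}(\varphi_0)$ can be arbitrarily large. We treat these groups by means of a structure theorem.

Suppose that $\mathfrak g$ is simple and $G$ is wildly ramified. The group $\rho_0(\mathcal P_F)=\langle\theta\rangle$ then has order $p$. Let $w>0$ be the largest number such that $\rho_0$ is non-trivial on the upper ramification group $\mathcal I_F^w$. Put $\mathfrak k=\mathfrak g^\theta$, and let $G^\flat$ be the split simply connected $F$-group with dual Lie algebra $\mathfrak k$. The following table lists the possibilities and defines a constant $c$.

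| $\mathfrak g$ | $p$ | $\mathfrak k$ | $c$ |
|---|---|---|---|
| $A_{2r}$, $r\geqslant1$ | $2$ | $\mathfrak{so}_{2r+1}$ | $2r$ |
| $A_{2r-1}$, $r\geqslant3$ | $2$ | $\mathfrak{sp}_{2r}$ | $2r$ |
| $D_{r+1}$, $r\geqslant2$ | $2$ | $\mathfrak{so}_{2r+1}$ | $2r$ |
| $E_6$ | $2$ | $F_4$ | $16$ |
| $D_4$ | $3$ | $G_2$ | $6$ |

Restriction identifies the centralizer of $\theta$ in $\operatorname{Int}\mathfrak g$ with $\operatorname{Aut}\mathfrak k$, and this group commutes with $\rho_0(\mathcal W_F)$ (4.1). A parameter $\tau$ of $G^\flat$ therefore defines a parameter $\tilde\tau=\tau\cdot\rho_0$ of $G$.

**Descent Theorem.** *The map $\tau\mapsto\tilde\tau$ induces a bijection from the classes of parameters $\tau$ of $G^\flat$ with $\operatorname{sw}(\tau)<cw$ to the classes of parameters $\varphi$ of $G$ with $\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)<cw$. For such $\tau$,*
$$\operatorname{sw}(\tilde\tau)-\operatorname{sw}(\varphi_0)=\operatorname{sw}(\tau),\qquad \mathfrak h_{\tilde\tau}=\mathfrak h_\tau,\qquad e(\tilde\tau)=e(\tau),\tag{1.2.1}$$
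*and the centralizer of $\tilde\tau$ in $\operatorname{Int}\mathfrak g$ is that of $\tau$ in $\operatorname{Int}\mathfrak k$.*

One always has $cw>r$. The simple wild parameters of $G$ are thus in bijection with those of $G^\flat$, whatever the splitting field of $G$.

**1.3.** Return to a general $G$. We can also control the poles of $\Gamma_\varphi$ away from the origin. Fix a geometric Frobenius element $\mathrm{Fr}\in\mathcal W_F$. As a representation of $\langle \mathrm{Fr}\rangle\times\mathrm{SL}_2(\mathbb C)$, we have
$$\mathfrak h_{\varphi_0}=\bigoplus_{i=1}^r\epsilon_i\otimes\mathrm{Sym}^{2m_i},\tag{1.3.1}$$
for roots of unity $\epsilon_i$ and integers $m_i\geqslant 1$. When $G$ is split, $\epsilon_i=1$ and the $m_i$ are the exponents of $\mathfrak g$.

**Polynomiality Theorem.** *If $\varphi$ is discrete, then $\Gamma_\varphi(x)\prod_{i=1}^r(x^{m_i}-\epsilon_i)$ is a polynomial in $x$.*

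This is the behaviour suggested by the Euler–Poincaré formula for formal degrees [12]. For unramified parameters, the gamma factors are known to give formal degrees of unipotent representations [3]. A comparison of invariant degrees, akin to the one in section 5, appears in [2].

**1.4.** The Descent Theorem rests on a gap in the dimensions of fixed algebras. Let $P=\varphi(\mathcal I_F^w)$. The fixed algebra of $P$ is never larger than $\mathfrak k$. If it is smaller, it falls short by at least $c$, and that loss is repeated along the whole interval $(0,w]$ of the ramification filtration. If it is not smaller, $P$ is usually conjugate to $\langle\theta\rangle$. As $P$ is normal in the image of $\varphi$, the parameter then descends.

The exception occurs in type $A_{2r}$, where an outer automorphism of order $4$ has a fixed algebra as large as $\mathfrak k$. In that case, class field theory produces a ramification jump beyond $w$ which makes up the same amount $cw$.

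Section 2 contains the facts about automorphisms. Section 3 deals with tamely ramified groups, and section 4 proves the Descent Theorem. Section 5 bounds the poles at roots of unity. The two remaining theorems are deduced in section 6.

## 2. Lie-theoretic preliminaries

No local field is involved in this section.

**2.1.** Let $\mathfrak g$ be semisimple, with pinning $(\mathfrak t,\mathfrak b,\{X_\alpha\})$. Let $(N_0,H_0,N_0^-)$ be the principal $\mathfrak{sl}_2$-triple with $N_0=\sum X_\alpha$ and $H_0\in\mathfrak t$. It is fixed by $\Pi$.

**Lemma.** *Let $\Theta$ be a subgroup of $\Pi$.*

1. *The element $N_0$ is regular in $\mathfrak g^\Theta$.*
2. *An automorphism of $\mathfrak g$ that is trivial on $\mathfrak g^\Theta$ lies in $\Pi$.*

*Proof.* The centralizer of $H_0$ in $\mathfrak g^\Theta$ is $\mathfrak t^\Theta$, which is therefore a Cartan subalgebra. The eigenvalues of $\operatorname{ad}H_0$ are even, so the centralizer of $N_0$ in $\mathfrak g^\Theta$ has the same dimension. This gives (1).

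An automorphism fixing $H_0$ preserves $\mathfrak t$ and $\mathfrak b$, so it permutes the simple root spaces. If it also fixes $N_0$, it permutes the $X_\alpha$. ∎

**2.2.** Let $\mathfrak g$ be simple, let $\theta\in\Pi$ and put $r=\operatorname{rk}\mathfrak g^\theta$. We use Kac's classification in the following form ([6] 8.6, [9]; there is a summary in [11] 3.1).

**Proposition.** *The pair $(\mathfrak g,\theta)$ has an affine Dynkin diagram with $r+1$ nodes. To each node $i$ belongs an element $\theta_i$ of finite order in the coset $(\operatorname{Int}\mathfrak g)\theta$, with the following properties.*

1. *The algebra $\mathfrak g^{\theta_i}$ is semisimple, and its diagram is obtained by deleting $i$. Nodes related by a symmetry of the diagram give $\operatorname{Int}\mathfrak g$-conjugate elements when $\theta\ne1$. One of the $\theta_i$ is $\theta$.*
2. *If $\sigma\in(\operatorname{Int}\mathfrak g)\theta$ has finite order, then either $\sigma$ is $\operatorname{Int}\mathfrak g$-conjugate to some $\theta_i$, or $\mathfrak g^\sigma$ is isomorphic to a proper Levi subalgebra of some $\mathfrak g^{\theta_i}$.*

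*In particular, $\operatorname{rk}\mathfrak g^\sigma=r$ for all such $\sigma$.*

**2.3.** For the rest of the section, $\theta\neq1$. So $\theta$ has prime order $p$, and $(\mathfrak g,p)$ appears in the table of 1.2. Put $d=\dim\mathfrak g^\theta$. Deleting nodes gives the following list, in which $a,b\geqslant0$ and $a+b=r$.

| $\mathfrak g$ | $\mathfrak g^{\theta_i}$ | $d-\dim\mathfrak g^{\theta_i}$ |
|---|---|---|
| $A_{2r}$ | $\mathfrak{so}_{2a+1}\oplus\mathfrak{sp}_{2b}$ | $4ab$ |
| $A_{2r-1}$ | $\mathfrak{so}_{2a}\oplus\mathfrak{sp}_{2b}$, $a\ne1$ | $2a(2b+1)$ |
| $D_{r+1}$, $p=2$ | $\mathfrak{so}_{2a+1}\oplus\mathfrak{so}_{2b+1}$ | $4ab$ |
| $E_6$ | $F_4,\ C_4,\ B_3A_1,\ A_3A_1,\ A_2A_2$ | $0,\ 16,\ 28,\ 34,\ 36$ |
| $D_4$, $p=3$ | $G_2,\ A_2,\ A_1A_1$ | $0,\ 6,\ 8$ |

Every nonzero entry of the last column is at least $c$. The zero entries come from conjugates of $\theta$, except for the case $a=0$ in type $A_{2r}$.

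The exceptional element $\theta'$ is easily written down. Take $\mathfrak g=\mathfrak{sl}_{2r+1}$ and $B=\operatorname{diag}(A,1)$, where $A$ is an invertible alternating matrix of size $2r$. Then
$$\theta'(X)=-B^{-1}\,{}^tX\,B,\qquad \mathfrak g^{\theta'}=\mathfrak{sp}_{2r}.\tag{2.3.1}$$
Call an element of $(\operatorname{Int}\mathfrak g)\theta$ *extremal* if it is $\operatorname{Int}\mathfrak g$-conjugate to $\theta$ or, in type $A_{2r}$, to $\theta'$.

**Lemma.** *Let $\sigma\in(\operatorname{Int}\mathfrak g)\theta$ have finite order.*

1. *Suppose $\sigma$ is extremal. Let $\mathfrak l$ be either a proper Levi subalgebra of $\mathfrak g^\sigma$ or the fixed algebra of a non-trivial automorphism of $\mathfrak g^\sigma$ of finite order. Then $\dim\mathfrak l\leqslant d-c$.*
2. *If $\sigma$ is not extremal, then $\dim\mathfrak g^\sigma\leqslant d-c$.*

*Proof.* In (1), the algebra $\mathfrak g^\sigma$ is simple, of rank $r$ and dimension $d$, and has no outer automorphisms. So $\mathfrak l$ contains a Cartan subalgebra, and its roots form a proper closed subsystem $R'$ of the root system $R$ of $\mathfrak g^\sigma$.

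Let $U$ be the span of $R\smallsetminus R'$. If $\beta\in R'$ is not orthogonal to some $\alpha\in R\smallsetminus R'$, then $s_\beta\alpha\in R\smallsetminus R'$ and so $\beta\in U$. Every root therefore lies in $U$ or is orthogonal to it. As $R$ is irreducible, $\dim U=r$ and $|R\smallsetminus R'|\geqslant2r$. This suffices in the classical types. In $F_4$ and $G_2$, the largest proper closed subsystems are $B_4$ and $A_2$, which omit $16$ and $6$ roots respectively.

For (2), apply 2.2 Proposition (2). If the element $\theta_i$ occurring there is not extremal, the table gives the result. If it is extremal, then $\mathfrak g^\sigma$ is isomorphic to a proper Levi subalgebra of $\mathfrak g^{\theta_i}$, and (1) applies. ∎

**2.4.** We pass from single automorphisms to $p$-groups.

**Proposition.** *Let $P$ be a finite $p$-subgroup of $\operatorname{Aut}\mathfrak g$ with image $\langle\theta\rangle$ in $\Pi$. One of the following holds.*

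(i) *$\dim\mathfrak g^P\leqslant d-c$.*

(ii) *$P$ is $\operatorname{Int}\mathfrak g$-conjugate to $\langle\theta\rangle$.*

(iii) *$\mathfrak g$ has type $A_{2r}$, and $P$ contains a conjugate $\sigma$ of $\theta'$ with $\mathfrak g^P=\mathfrak g^\sigma$.*

*In all cases, $\dim\mathfrak g^P\leqslant d$.*

*Proof.* Choose $\sigma\in P$ with image $\theta$. If $\sigma$ is not extremal, 2.3 Lemma (2) gives (i).

Suppose $\sigma$ is extremal, and let $P_1$ be the group of elements of $P$ that are trivial on $\mathfrak g^\sigma$. Thus $\mathfrak g^{P_1}=\mathfrak g^\sigma$. If $P_1\neq P$ then, $P$ being a $p$-group, some element of $P\smallsetminus P_1$ normalizes $P_1$. It induces a non-trivial automorphism of $\mathfrak g^\sigma$, and 2.3 Lemma (1) gives (i).

There remains the case $\mathfrak g^P=\mathfrak g^\sigma$. If $\sigma$ is conjugate to $\theta'$, we have (iii). Otherwise we may assume $\sigma=\theta$. Then $P\subset\Pi$, by 2.1 Lemma (2), and so $P=\langle\theta\rangle$. ∎

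**2.5.** Case (iii) requires one more fact. Let $\mathfrak g=\mathfrak{sl}_{2r+1}$, and let $C$ be the group of automorphisms of $\mathfrak g$ that are trivial on $\mathfrak g^{\theta'}$. Put $\iota=\theta'^2$.

**Lemma.** *There is an embedding $C\to\mathrm{SL}_2(\mathbb C)$ taking inner automorphisms to diagonal matrices, outer ones to antidiagonal matrices, and $\iota$ to $-1$. The algebra $\mathfrak g^\iota$ has codimension $2c$ in $\mathfrak g$.*

*Proof.* By Schur's Lemma, the inner elements of $C$ are the automorphisms $s(\lambda)=\operatorname{Ad}\operatorname{diag}(\lambda1_{2r},1)$, for $\lambda\in\mathbb C^\times$. Together with $\theta'$, they generate $C$. From (2.3.1) we get $\theta's(\lambda)\theta'^{-1}=s(\lambda^{-1})$ and $\iota=s(-1)$. We may therefore send $s(\lambda)$ to $\operatorname{diag}(\lambda,\lambda^{-1})$ and $\theta'$ to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The $(-1)$-eigenspace of $s(-1)$ in $\mathfrak g$ has dimension $4r=2c$. ∎

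## 3. Tamely ramified groups

We set up the ramification theory, then derive the tamely ramified case of the Conductor Theorem from [1]. Ramification groups and Herbrand functions are normalized as in [13].

**3.1.** Let $\varphi$ be a parameter and put $J=\varphi(\mathcal I_F)$, $J^t=\varphi(\mathcal I_F^t)$ and $J_+=\varphi(\mathcal P_F)$.

Some power $\mathrm{Fr}^n$, with $n\geqslant1$, acts trivially by conjugation on the finite group $J$. Let $F'/F$ be unramified of degree $n$. Sending $\mathrm{Fr}^n$ to $1$ extends $\varphi|\mathcal I_F$ to a homomorphism $\mathcal W_{F'}\to J$. We may thus view $J$ as the Galois group of a totally ramified extension $E/F'$, with upper ramification groups $J^t$. Any representation $V$ of $J$ has Swan exponent
$$\operatorname{sw}(V)=\int_0^\infty\operatorname{codim}V^{J^t}\,dt.\tag{3.1.1}$$

Choose a complement $\Sigma$ of $J_+$ in $J$. It is cyclic, of order prime to $p$. The Tame Multiplicity Theorem of [1] states that, if $V$ is irreducible and $\operatorname{sw}(V)>0$, then no character of $\Sigma$ occurs in $V$ more than $\operatorname{sw}(V)$ times. If $\operatorname{sw}(V)=0$, then $V^\Sigma=V^J$. Summing over irreducible components, we get
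$$\operatorname{sw}(V)\geqslant\dim V^\Sigma-\dim V^J\tag{3.1.2}$$
for every representation $V$ of $J$.

**3.2.** For any $G$ and $\varphi$, set
$$\delta(\varphi)=\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)+\operatorname{rk}\mathfrak h_\varphi-r.$$
The inequality (1.1.2) asserts that $\delta(\varphi)\geqslant0$.

**Proposition.** *Suppose that $\mathfrak g$ is simple and $G$ is tamely ramified. Then $\delta(\varphi)\geqslant0$. Equality holds if and only if either $\operatorname{sw}(\varphi)=0$, or $\operatorname{sw}(\varphi)=r$ and $\mathfrak h_\varphi=0$.*

*Proof.* Here $\operatorname{sw}(\varphi_0)=0$. The cyclic group $\Sigma$ maps onto $\rho_0(\mathcal I_F)$, so $\mathfrak g^\Sigma$ has rank $r$ by 2.2 Proposition.

Let $\mathfrak s$ be a Cartan subalgebra of $\mathfrak h_\varphi$. We have a $J$-stable decomposition $\mathfrak g=\mathfrak l\oplus\mathfrak m$, where $\mathfrak l$ is the centralizer of $\mathfrak s$ and $\mathfrak m=[\mathfrak s,\mathfrak g]$. Now $\mathfrak l^J=\mathfrak s$, while $\mathfrak l^\Sigma$ contains a Cartan subalgebra of $\mathfrak g^\Sigma$. By (3.1.2), $\operatorname{sw}(\mathfrak l)\geqslant r-\operatorname{rk}\mathfrak h_\varphi$. Therefore
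$$\delta(\varphi)\geqslant\operatorname{sw}(\mathfrak m)\geqslant0.$$

Suppose $\delta(\varphi)=0$. If $\mathfrak h_\varphi=0$, then $\operatorname{sw}(\varphi)=r$. Otherwise $\mathfrak m\ne0$, and $J_+$ acts trivially on $\mathfrak m$. The subalgebra generated by $\mathfrak m$ is normalized by $\mathfrak l$, so it is an ideal and equals $\mathfrak g$. Thus $J_+=1$ and $\operatorname{sw}(\varphi)=0$.

Conversely, if $\operatorname{sw}(\varphi)=0$ then $J=\Sigma$, whence $\operatorname{rk}\mathfrak h_\varphi=r$ and $\delta(\varphi)=0$. The other case is immediate. ∎

## 4. Descent for wildly ramified groups

In this section, $\mathfrak g$ is simple and $G$ is wildly ramified. We use the notation of 1.2 and 3.1, with $d=\dim\mathfrak k$.

**4.1.** The group $\Pi$ embeds in the symmetric group $S_3$, and $\langle\theta\rangle$ is normal in $\rho_0(\mathcal W_F)$. So either $\rho_0(\mathcal W_F)=\langle\theta\rangle$, or else $p=3$ and $\rho_0(\mathcal W_F)=S_3$. In the second case, the subalgebra $G_2$ of $D_4$ is fixed by all of $S_3$. Thus $\rho_0(\mathcal W_F)$ always acts trivially on $\mathfrak k$, and $\mathfrak k=\mathfrak h_{\varphi_0}$ has rank $r$.

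**Lemma.**

1. *We have $cw>r$.*
2. *Let $K$ be the normalizer of $\langle\theta\rangle$ in $\operatorname{Int}\mathfrak g$. Restriction is an isomorphism $K\to\operatorname{Aut}\mathfrak k=\operatorname{Int}\mathfrak k$, and $K$ commutes with $\rho_0(\mathcal W_F)$.*

*Proof.* If $\rho_0(\mathcal I_F)$ has order $p$, then $w$ is a positive integer and $cw\geqslant c>r$. If $\rho_0(\mathcal I_F)=S_3$, then $2w$ is the Swan exponent of the irreducible two-dimensional representation of this group. So $2w\geqslant1$ and $cw\geqslant3>2=r$.

By 2.1 Lemma (2), the kernel of $K\to\operatorname{Aut}\mathfrak k$ lies in $\Pi\cap\operatorname{Int}\mathfrak g=1$. The image contains $\operatorname{Int}\mathfrak k$, and $\mathfrak k$ has no outer automorphisms. Finally, $\rho_0(\mathcal W_F)$ normalizes $K$ and is trivial on $\mathfrak k$, so it centralizes $K$. ∎

**4.2.** Let $\varphi$ be a parameter of $G$. Since $\operatorname{sw}(\varphi_0)=w(\dim\mathfrak g-d)$, formula (3.1.1) gives
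$$\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)=\int_0^w\big(d-\dim\mathfrak g^{J^t}\big)\,dt+\int_w^\infty\operatorname{codim}\mathfrak g^{J^t}\,dt.\tag{4.2.1}$$
The group $P=J^w$ is a $p$-group with image $\langle\theta\rangle$ in $\Pi$, so 2.4 Proposition applies to it. As $J^t\supset P$ for $t\leqslant w$, both integrands are non-negative.

**Proposition.** *If $J^w$ is not $\operatorname{Int}\mathfrak g$-conjugate to $\langle\theta\rangle$, then $\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)\geqslant cw$.*

*Proof.* In case (i) of 2.4 Proposition, the first integrand is at least $c$ and the result follows.

Consider case (iii), where $p=2$. After conjugation, we may assume that $\theta'\in P$ and $\mathfrak g^P=\mathfrak g^{\theta'}$. As $P$ is normal in $J$, the group $J$ acts on $\mathfrak g^{\theta'}$. In the notation of 2.5, the kernel of this action is $Q=J\cap C$, and $Q\supset P$.

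Let $v$ be the largest $t\geqslant0$ with $J^t\not\subset Q$, taking $v=0$ if $J=Q$. Let $u$ be the largest $t$ with $\iota\in J^t$. Thus $v<w\leqslant u$.

**Lemma.** *We have $u-w\geqslant\frac12(w-v)$.*

*Proof.* Let $L=E^Q$, and let $\psi=\psi_{L/F'}$ be the Herbrand function. The upper ramification groups of $Q=\operatorname{Gal}(E/L)$ are given by
$$Q^{\psi(t)}=Q\cap J^t.\tag{4.2.2}$$
The inner elements of $Q$ form a subgroup $\operatorname{Gal}(E/L')$, where $L'/L$ is totally ramified and quadratic. Let $\omega$ be the corresponding character of $L^\times$. The group (4.2.2) contains an outer element exactly when $t\leqslant w$, so $\operatorname{sw}(\omega)=\psi(w)$.

Let $M$ be the two-dimensional representation of $Q$ given by 2.5 Lemma. It is induced from a character $\chi$ of $\operatorname{Gal}(E/L')$, which we view as a character of $L'^\times$. Its determinant $\omega\cdot\chi|L^\times$ is trivial. So $\chi$ is non-trivial on the unit group $U_L^{\psi(w)}$, which lies in $U_{L'}^{2\psi(w)}$. Hence $\operatorname{sw}(\chi)\geqslant2\psi(w)$, and the induction formula gives
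$$\operatorname{sw}(M)=\operatorname{sw}(\chi)+\operatorname{sw}(\omega)\geqslant3\psi(w).$$

On the other hand, $\iota$ is the only involution in $Q$, and it acts on $M$ as $-1$. A non-trivial $2$-subgroup of $Q$ thus contains $\iota$ and fixes no nonzero vector of $M$. By (3.1.1) and (4.2.2), $\operatorname{sw}(M)=2\psi(u)$. It follows that
$$\psi(u)-\psi(w)\ \geqslant\ \tfrac12\psi(w)\ \geqslant\ \tfrac12\big(\psi(w)-\psi(v)\big).$$
The Galois extension $L/F'$ has no jump greater than $v$, so $\psi$ is affine and increasing on $[v,\infty)$. The lemma follows. ∎

For $0<t\leqslant v$, the group $J^t$ contains $P$ and acts non-trivially on $\mathfrak g^{\theta'}$. By 2.3 Lemma (1), the first integrand in (4.2.1) is then at least $c$. For $w<t\leqslant u$, the group $J^t$ contains $\iota$, so the second integrand is at least $2c$ by 2.5 Lemma. Altogether,
$$\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)\geqslant cv+2c(u-w)\geqslant cv+c(w-v)=cw.$$
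This proves the proposition. ∎

**Remark.** The constant $c$ cannot be increased in any of the five types. Suppose that $\rho_0=\theta^{\omega}$, for a homomorphism $\omega:\mathcal W_F\to\mathbb Z/p$.

In types $A_{2r-1}$, $E_6$ and $D_4$ (with $p=3$), there is an element $\theta_i$ of order $p$ with fixed algebra $\mathfrak{so}_{2r}$, $C_4$ and $A_2$ respectively. The parameter $\theta_i^\omega$ gives equality in the proposition.

In the other two types, let $\kappa\in K$ be an involution with $\mathfrak k^\kappa=\mathfrak{so}_{2r}$. The parameter $\kappa^{\omega'}\theta^\omega$ gives equality whenever $(\omega,\omega')$ defines a totally ramified biquadratic extension having $w$ as its only jump.

**4.3.** We prove the Descent Theorem. Identify $\operatorname{Aut}\mathfrak k$ with $K$, as in 4.1 Lemma.

First let $\tau$ be any parameter of $G^\flat$ that is trivial on $\mathcal I_F^w$, and take $\varphi=\tilde\tau$. Then $J^w=\langle\theta\rangle$, and $J^t=1$ for $t>w$. For $0\leqslant t\leqslant w$, the group $J^t$ contains $\theta$, so
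$$\mathfrak g^{J^t}=\mathfrak k^{\tau(\mathcal I_F^t)}.$$
The case $t=0$ reads $\mathfrak h_{\tilde\tau}=\mathfrak h_\tau$, while (4.2.1) gives $\operatorname{sw}(\tilde\tau)-\operatorname{sw}(\varphi_0)=\operatorname{sw}(\tau)$. Since $N_{\tilde\tau}=N_\tau$ and $\operatorname{rk}\mathfrak k=r$, all the relations (1.2.1) hold.

Now let $\tau$ satisfy $\operatorname{sw}(\tau)<cw$. If $\tau(\mathcal I_F^w)$ were non-trivial, 2.3 Lemma (1) and (3.1.1) would give $\operatorname{sw}(\tau)\geqslant cw$. So the preceding paragraph applies, and our map is defined between the stated sets.

Take two such parameters $\tau_1$, $\tau_2$. An element of $\operatorname{Int}\mathfrak g$ conjugating $\tilde\tau_1$ to $\tilde\tau_2$ normalizes $\langle\theta\rangle$, the common image of $\mathcal I_F^w$. It therefore lies in $K$ and conjugates $\tau_1$ to $\tau_2$. This proves injectivity and, on taking $\tau_1=\tau_2$, the assertion about centralizers.

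Finally, let $\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)<cw$. By 4.2 Proposition, we may assume $J^w=\langle\theta\rangle$. The subgroup $\mathcal I_F^w$ is normal in $\mathcal W_F\times\mathrm{SL}_2(\mathbb C)$. So, for $\xi$ in this product, the inner automorphism $\tau(\xi)=\varphi(\xi)\rho_0(\xi)^{-1}$ normalizes $\langle\theta\rangle$ and lies in $K$. As $K$ commutes with $\rho_0(\mathcal W_F)$, the map $\tau$ is a homomorphism. It is the action of $\varphi$ on $\mathfrak k$, so it is a parameter of $G^\flat$ trivial on $\mathcal I_F^w$. We have $\varphi=\tilde\tau$, and $\operatorname{sw}(\tau)<cw$ by (1.2.1). ∎

**Example.** Let $F=\mathbb Q_2$, and let $G=\mathrm{SU}_3$ be attached to any ramified quadratic extension. Here $G^\flat=\mathrm{SL}_2$. The polynomial $X^4+2X+2$ has Galois group $S_4\subset\mathrm{PGL}_2(\mathbb C)$, with inertia group $A_4$. It defines a parameter $\tau$ with $\operatorname{sw}(\tau)=1$ and $\mathfrak h_\tau=0$. So $\tilde\tau$ is a simple wild parameter of $G$, with Swan exponent $5w+1$.

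## 5. An estimate of the poles

In this section, $G$ is arbitrary and $\varphi$ is discrete. We abbreviate $\mathfrak h=\mathfrak h_\varphi$.

**5.1.** We recall the construction of $\Gamma_\varphi$. The centralizer of $\varphi$ in $\operatorname{Aut}\mathfrak g$ is finite and contains a power of $\varphi(\mathrm{Fr})$, so $\varphi(\mathrm{Fr})$ has finite order. Write
$$\mathfrak h=\bigoplus_{n\geqslant0}V_n\otimes\mathrm{Sym}^n,$$
and let $\mu_n(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $\mathrm{Fr}$ on $V_n$. Discreteness means that $\mu_0(1)=0$. The Killing form of $\mathfrak g$ is nondegenerate on $\mathfrak h$, whence
$$\mu_n(\lambda)=\mu_n(\lambda^{-1}).\tag{5.1.1}$$

We have $z(\varphi)=\sum\dim V_n$, and the adjoint Artin exponent is $a(\varphi)=\dim\mathfrak g+\operatorname{sw}(\varphi)-z(\varphi)$. Apart from a root number, the adjoint gamma factor at $s=0$ is the value at $y=\sqrt q$ of
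$$\begin{aligned}\gamma_\varphi(y)&=y^{a(\varphi)}\prod_n\frac{\det(1-y^{-n}\mathrm{Fr}\mid V_n)}{\det(1-y^{-n-2}\mathrm{Fr}\mid V_n)}\\ &=y^{\dim\mathfrak g+\operatorname{sw}(\varphi)+z(\varphi)}\prod_n\frac{\det(y^{n}-\mathrm{Fr}\mid V_n)}{\det(y^{n+2}-\mathrm{Fr}\mid V_n)}.\end{aligned}\tag{5.1.2}$$
The function of Gross and Reeder is given by
$$\Gamma_\varphi(y^2)=\pm\,\gamma_\varphi(y)/\gamma_{\varphi_0}(y),\tag{5.1.3}$$
the sign being the quotient of the root numbers. It is shown in [4] that this defines an element of $\mathbb Q(x)$. By (5.1.2), its order at $x=0$ is $e(\varphi)$.

**5.2.** We use the integers $m_i$ and the roots of unity $\epsilon_i$ of (1.3.1).

**Proposition.** *The function $\gamma_\varphi(y)\prod_{i=1}^r(y^{2m_i+2}-\epsilon_i)$ has no pole in $\mathbb C^\times$.*

*Proof.* Any pole of $\gamma_\varphi$ in $\mathbb C^\times$ is a root of unity $\eta$. Fix $\eta$, and put $\zeta=\eta^2$ and
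$$\sigma=\varphi\big(\mathrm{Fr},\operatorname{diag}(\eta^{-1},\eta)\big).$$
This automorphism has finite order and preserves $\mathfrak h$. Let $\mathfrak h(\lambda)$ be its $\lambda$-eigenspace in $\mathfrak h$.

**Lemma 1.** *We have $-\operatorname{ord}_\eta\gamma_\varphi=\dim\mathfrak h(\zeta)-\dim\mathfrak h(1)$.*

*Proof.* We have $\dim\mathfrak h(\lambda)=\sum_n\sum_j\mu_n(\lambda\eta^j)$, where $j$ runs through $-n,-n+2,\dots,n$. The right-hand side of the assertion therefore telescopes to
$$\sum_n\big(\mu_n(\eta^{n+2})-\mu_n(\eta^{-n})\big).$$
By (5.1.2), and since $\mu_0(1)=0$, the left-hand side is $\sum_n\big(\mu_n(\eta^{n+2})-\mu_n(\eta^n)\big)$. These agree by (5.1.1). ∎

**Lemma 2.** *The difference $\dim\mathfrak h(\zeta)-\dim\mathfrak h(1)$ is at most the number $k$ of indices $i$ with $\epsilon_i=\zeta^{m_i+1}$.*

*Proof.* Let $\pi:\mathfrak g\to\mathfrak c=\mathfrak g/\!\!/\operatorname{Int}\mathfrak g$ be the adjoint quotient. The group $\operatorname{Aut}\mathfrak g$ acts on $\mathfrak c$ through $\Pi$, and scalar multiplication on $\mathfrak g$ induces an action of $\mathbb C^\times$.

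Let $Z$ be the centralizer of $N_0$ in $\mathfrak g$. By Kostant's theorem [8], the map $X\mapsto\pi(N_0^-+X)$ is an isomorphism $Z\to\mathfrak c$. It commutes with $\Pi$. Under it, $\lambda\in\mathbb C^\times$ acts as $\lambda^{m+1}$ on the $2m$-eigenspace of $\operatorname{ad}H_0$ in $Z$.

Let $\mathfrak c_\zeta$ be the set of points of $\mathfrak c$ that are fixed by $\rho_0(\mathcal I_F)$ and on which $\rho_0(\mathrm{Fr})$ acts as $\zeta\in\mathbb C^\times$ does. By the preceding description and (1.3.1), this is an affine space of dimension $k$. The image of $\sigma$ in $\Pi$ is $\rho_0(\mathrm{Fr})$, so $\pi$ maps $\mathfrak h(\zeta)$ into $\mathfrak c_\zeta$. The fibre of this map through $0$ is the set $\mathcal N$ of nilpotent elements of $\mathfrak h(\zeta)$. Hence
$$\dim\mathcal N\geqslant\dim\mathfrak h(\zeta)-k.$$

Let $\zeta$ have order $m$. The reductive algebra $\mathfrak h^{\sigma^m}=\bigoplus_{j\in\mathbb Z/m}\mathfrak h(\zeta^j)$ is graded by $\mathbb Z/m$. Vinberg [14] proves that, in such a graded algebra, the connected group belonging to the part of degree $0$ has only finitely many nilpotent orbits in the part of degree $1$. Therefore $\dim\mathcal N\leqslant\dim\mathfrak h(1)$, and the lemma follows. ∎

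The polynomial $\prod_i(y^{2m_i+2}-\epsilon_i)$ vanishes to order $k$ at $\eta$, so the two lemmas prove the proposition. ∎

## 6. Proof of the main theorems

The centralizer of a nilpotent element of $\mathfrak h_\varphi$ has dimension at least $\operatorname{rk}\mathfrak h_\varphi$, with equality exactly when the element is regular. Also
$$2e(\varphi)=\delta(\varphi)+\big(z(\varphi)-\operatorname{rk}\mathfrak h_\varphi\big).$$
For the Conductor Theorem, it is therefore enough to show that $\delta(\varphi)\geqslant0$ and, for simple $\mathfrak g$, to decide when $\delta(\varphi)=0$.

**6.1.** We begin with the simple case.

**Proposition.** *If $\mathfrak g$ is simple, then $\delta(\varphi)\geqslant0$. Equality holds if and only if either $\operatorname{sw}(\varphi)=\operatorname{sw}(\varphi_0)$, or $\operatorname{sw}(\varphi)=\operatorname{sw}(\varphi_0)+r$ and $\mathfrak h_\varphi=0$.*

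*Proof.* By 3.2 Proposition, we may assume that $G$ is wildly ramified. If $\operatorname{sw}(\varphi)-\operatorname{sw}(\varphi_0)\geqslant cw$, this difference exceeds $r$ by 4.1 Lemma. Then $\delta(\varphi)>0$ and neither of the two conditions holds.

Otherwise, the Descent Theorem allows us to take $\varphi=\tilde\tau$, where $\tau$ satisfies (1.2.1). In particular, $\delta(\varphi)=\delta(\tau)$. The result follows from 3.2 Proposition, applied to the split group $G^\flat$. ∎

**6.2.** Let $\mathfrak g$ be semisimple. Inner automorphisms preserve every ideal, so $\varphi$ and $\varphi_0$ permute the simple ideals in the same way. The quantity $\delta$ is additive over the orbits, and we may assume there is only one.

Let $\mathfrak g_1$ be a simple ideal, with stabilizer $\mathcal W_L$, and let $f$ be the residue degree of $L/F$. Restriction gives a parameter $\varphi_1:\mathcal W_L\times\mathrm{SL}_2(\mathbb C)\to\operatorname{Aut}\mathfrak g_1$, which is principal when $\varphi=\varphi_0$. The representation $\mathfrak g$ is induced from $\mathfrak g_1$, so
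$$\operatorname{sw}(\varphi)=f\operatorname{sw}(\varphi_1)+\dim\mathfrak g_1\cdot\operatorname{sw}(\operatorname{Ind}_{L/F}1).$$
The last term is the same for $\varphi$ and $\varphi_0$.

The group $\mathcal I_F$ has $f$ orbits on the simple ideals, and $\mathcal W_F$ permutes these orbits transitively. So $\mathfrak h_\varphi$ is the sum of $f$ copies of $\mathfrak h_{\varphi_1}$, and likewise for $\varphi_0$. We conclude that $\delta(\varphi)=f\delta(\varphi_1)$, which is non-negative by 6.1 Proposition. This completes the proof of the Conductor Theorem. ∎

**6.3.** Let $\varphi$ be discrete. By (1.3.1) and (5.1.2),
$$\gamma_{\varphi_0}(y)=y^{b}\prod_{i=1}^r\frac{y^{2m_i}-\epsilon_i}{y^{2m_i+2}-\epsilon_i},\qquad b=\dim\mathfrak g+\operatorname{sw}(\varphi_0)+r.$$
Substituting in (5.1.3), we get
$$\Gamma_\varphi(y^2)\prod_{i=1}^r(y^{2m_i}-\epsilon_i)=\pm\,y^{-b}\,\gamma_\varphi(y)\prod_{i=1}^r(y^{2m_i+2}-\epsilon_i).$$
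By 5.2 Proposition, this has no pole in $\mathbb C^\times$. Its order at $y=0$ is $2e(\varphi)$, which is non-negative by the Conductor Theorem. The rational function $\Gamma_\varphi(x)\prod_i(x^{m_i}-\epsilon_i)$ thus has no pole in $\mathbb C$, and the Polynomiality Theorem is proved. ∎
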